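\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
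\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of topology trivialization and of the limiting Hessian spectrum for locally isotropic Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zeng determined the limiting Hessian spectrum at the global minimum of a confined, locally isotropic Gaussian field above the trivialization threshold. They treated short-range fields, long-range fields and the elastic manifold by three separate arguments. We give one short proof of all three theorems. Its main step bounds the second moment of a determinant by a Gaussian interpolation that trades each GOE matrix for an imaginary scalar. For the elastic manifold the proof also shows that the mean number of critical points tends to one and that the smallest eigenvalue of the Hessian converges, two questions that Xu and Zeng left open.
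\end{abstract}

\section{Introduction}

Random fields with isotropic increments go back to Kolmogorov's work on turbulence. With a confining parabola added, they became a standard model of a particle in a disordered medium. Coupling many such particles elastically gives the elastic manifold studied by M\'ezard and Parisi \cite{MP91}. Fyodorov and Le Doussal \cite{FLD18,FLD20a} used the replica method to predict the spectrum of the Hessian at the ground state of both models, and Xu and Zeng \cite{XZ} proved the predictions for strong confinement. The purpose of this paper is to give a simpler proof of their theorems.

The single particle has Hamiltonian
\begin{equation}\label{eq:H}
H_N(x)=X_N(x)+\frac\mu2\|x\|^2,\qquad x\in\R^N .
\end{equation}
Here $\mu>0$, and $X_N$ is a centered Gaussian field with
\[
\E\big[(X_N(x)-X_N(y))^2\big]=N D\big(\|x-y\|^2/N\big).
\]
The structure functions that are admissible in every dimension are
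\[
D(r)=ar+\int_{(0,\infty)}(1-e^{-rt^2})\,\nu(\dd t),
\]
with $a\ge0$ and $\nu$ a positive measure \cite[Section 25.3]{Ya87}. In particular, $D$ is concave. One distinguishes two classes.
\begin{enumerate}
\item \textbf{Short-range correlation (SRC) fields.} The field is stationary, with covariance $NB(\|x-y\|^2/N)$, so that $D=2(B(0)-B)$.
\item \textbf{Long-range correlation (LRC) fields.} Only the increments are stationary.
\end{enumerate}

For the elastic manifold, fix $L,d\ge1$ and $\mu_0,t_0>0$. Let $\Omega=(\mathbb Z/L\mathbb Z)^d$ and $n=L^d$. Let $\Delta$ be the periodic Laplacian, $\Delta f(x)=\sum_{i=1}^d(f(x+e_i)+f(x-e_i)-2f(x))$, and put $A=\mu_0I_n-t_0\Delta$. A configuration $\bu:\Omega\to\R^N$ has energy
\begin{equation}\label{eq:EM}
\cH(\bu)=\frac12\sum_{x,y\in\Omega}A_{xy}\ip{\bu(x)}{\bu(y)}+\sum_{x\in\Omega}X_N(\bu(x),x),
\end{equation}
where the fields $X_N(\cdot,x)$ are independent copies of $X_N$. The choice $L=1$, $\mu_0=\mu$ gives back \eqref{eq:H}.

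We use the same two hypotheses as \cite{XZ}.

\medskip\noindent\textbf{Assumption I} (Smoothness). The derivative $D^{(4)}(0)$ exists, and is finite and nonzero.

\smallskip\noindent\textbf{Assumption II} (Pinning). In the LRC case, $X_N(0)=0$.

\medskip
Under Assumption I, Kolmogorov's criterion provides a $C^2$ version of $X_N$, which we always take. The following two constants are then positive:
\[
\kappa=D'(0),\qquad J=\sqrt{-2D''(0)}.
\]
For SRC fields, $\kappa=-2B'(0)$ and $J^2=4B''(0)$.

We write $\hat\mu_M$ for the empirical spectral measure of a symmetric matrix $M$, and $\sigma_{c,r}$ for the semicircle law with center $c$ and radius $r$. The distance $\dbl(\alpha,\beta)$ is the supremum of $|\int f\,\dd(\alpha-\beta)|$ over $1$-Lipschitz functions with $|f|\le1$.

\begin{theorem}[SRC and LRC fields]\label{th:particle}
Suppose that Assumptions I and II hold and that $\mu>J$. With probability tending to one, the global minimum $x^*$ is the only critical point of $H_N$. Moreover, in probability,
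\begin{align*}
&\frac{H_N(x^*)}N\to-\frac{\kappa}{2\mu},&&\frac{\|x^*\|}{\sqrt N}\to\frac{\sqrt\kappa}{\mu},\\
&\dbl\big(\hat\mu_{\nabla^2H_N(x^*)},\,\sigma_{\mu+J^2/\mu,\,2J}\big)\to0,&&\lambda_{\min}(\nabla^2H_N(x^*))\to\mu+\frac{J^2}{\mu}-2J .
\end{align*}
\end{theorem}

This is Theorems 1.1 and 1.2 of \cite{XZ} in a common notation. The longer expression given there for the LRC energy simplifies to $-D'(0)/(2\mu)$.

For the elastic manifold the threshold is the Larkin mass $\mu_c$, the unique positive solution of
\begin{equation}\label{eq:larkin}
J^2\int\frac{\hat\mu_{-t_0\Delta}(\dd s)}{(s+\mu_c)^2}=1 .
\end{equation}
It exists because the smallest eigenvalue of $-\Delta$ is $0$. Define
\begin{equation}\label{eq:ell}
u^*=J^2\int\frac{\hat\mu_{-t_0\Delta}(\dd s)}{s+\mu_0},\qquad
\ell=\mu_0-\mu_c+u^*-J^2\int\frac{\hat\mu_{-t_0\Delta}(\dd s)}{s+\mu_c}.
\end{equation}
Let $\varrho_0=\sigma_{0,2J}\boxplus\hat\mu_A$, where $\boxplus$ is free additive convolution, and let $\varrho$ be $\varrho_0$ shifted to the right by $u^*$. Let $\Crt_N$ be the number of critical points of $\cH$.

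\begin{theorem}[Elastic manifold]\label{th:EM}
Let $X_N$ be an SRC or LRC field satisfying Assumption I. Almost surely, $\cH$ has a unique global minimum $\bu^*$. If $\mu_0>\mu_c$, then the following hold.
\begin{itemize}
\item[(i)] For some $c>0$ and all large $N$, we have $1\le\E\,\Crt_N\le1+e^{-cN}$. Hence $\bu^*$ is the only critical point with probability at least $1-e^{-cN}$.
\item[(ii)] The lower edge of $\varrho$ is $\ell$, and $\ell>0$. In probability,
\[
\dbl\big(\hat\mu_{\nabla^2\cH(\bu^*)},\varrho\big)\to0,\qquad\lambda_{\min}(\nabla^2\cH(\bu^*))\to\ell .
\]
\item[(iii)] In probability, $\|\bu^*\|^2/N\to\kappa\Tr A^{-2}$ and $(\cH(\bu^*)-\cH(0))/N\to-\frac\kappa2\Tr A^{-1}$.
\end{itemize}
\end{theorem}

Theorem 1.3 of \cite{XZ} consists, for SRC fields, of existence and uniqueness, the convergence of the empirical measure, and the formula for the edge. Part (i) and the convergence of $\lambda_{\min}$ are left open in \cite[Section 6]{XZ}.

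\begin{remark}
Three conventions should be kept in mind when comparing with \cite{XZ}. The lattice is periodic, as in \cite{BBM24}, on which their proof rests. The factor $\frac12$ in \eqref{eq:EM} is missing from their displayed Hamiltonian, but their gradient, Hessian and conclusions include it. Finally, their limiting measure is written with the symbol $\tau_{-u^*}$, but their self-consistent equation and their edge formula both describe a shift to the right by $u^*$, as above.
\end{remark}

We now recall the earlier work. Fyodorov \cite{Fy04,Fy15} computed the mean number of critical points of SRC fields by the Kac--Rice formula, and showed that it tends to one when $\mu>J$. The complexity of LRC fields was found by Auffinger and Zeng \cite{AZ23}. That of the elastic manifold was predicted in \cite{FLD20b} and established by Ben Arous, Bourgade and McKenna \cite{BBM22,BBM24} through the matrix Dyson equation. The proofs in \cite{XZ} build on these three analyses, and on the study of spherical spin glasses in an external field by Belius, \v Cern\'y, Nakajima and Schmidt \cite{BCNS22}. For multi-species spherical models, Huang and Sellke \cite{HS23} passed from exponential-order estimates to an exact count of critical points by an argument with shrinking bands. Ben Arous and Kivimae \cite{BK24} proved a Parisi formula for the elastic manifold and identified its replica symmetric phase.

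\subsection*{Ideas of the proof, contributions and limitations}

Like \cite{BCNS22,XZ}, we count the critical points with an atypical Hessian, and we use the Cauchy--Schwarz inequality to separate the determinant from the atypical event. There are three simplifications.

First, we never condition on the value of the field. The gradient and the Hessian are stationary for SRC and LRC fields alike, so the difference between the two classes disappears, together with the defective GOE matrix that makes the LRC case hard in \cite{XZ}. The energy is recovered at the end by varying the confinement.

Second, a single inequality, Proposition \ref{pr:det}, replaces the computation of the complexity. It shows that the complexity is at most zero, and it locates the shift $u^*$. The threshold $\mu_0>\mu_c$ appears as the condition for a one-dimensional Gaussian integral to converge. We need no formula for the GOE eigenvalue density, no large deviation principle, no matrix Dyson equation and no Laplace asymptotics.

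Third, precision on the exponential scale is enough. The \emph{signed} mean number of critical points is exactly one, so $\E\,\Crt_N\to1$ follows once saddles are shown to be rare.

Proposition \ref{pr:det} is the new ingredient. It is modeled on the duality formulas for characteristic polynomials \cite{BH08,De09}, the simplest of which says that $\E\det(s+G)=\E(s+\ii\zeta)^N$ for a GOE matrix $G$ and a suitable real Gaussian $\zeta$. Its proof, by interpolating and completing a square, is in the spirit of Guerra's bound \cite{Gu03}. The other ingredients are known. The translation argument of Sections \ref{se:min} and \ref{se:triv} is the statistical tilt symmetry of the physics literature. Cancellations like \eqref{eq:signed} underlie the computation of mean Euler characteristics \cite[Chapter 11]{AT07}. The resolvent argument in Proposition \ref{pr:spec} is standard \cite{PS11}. Bounding an extreme eigenvalue by Gaussian comparison is classical \cite{DS01}, and Collins and Yamagishi \cite{CY26} recently did this for GUE sums with matrix coefficients.

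The method requires $L$ and $d$ to be fixed, and it says nothing about $\mu_0\le\mu_c$.

Section \ref{se:min} treats existence and uniqueness of the minimum and collects the tools we use. Section \ref{se:goe} contains the two random matrix estimates. Section \ref{se:triv} applies them to count critical points, and Section \ref{se:proofs} deduces the theorems.

\section{Existence and uniqueness of the ground state}\label{se:min}

From now on we work in the setting of Theorem \ref{th:EM}. We identify configurations with vectors in $\R^{nN}$ and write
\[
\cH(\bu)=V(\bu)+\tfrac12\ip{\bu}{\bA\bu},\qquad\bA=A\otimes I_N,\qquad V(\bu)=\sum_xX_N(\bu(x),x).
\]
For every $\bb\in\R^{nN}$, the field $V(\cdot+\bb)-V(\bb)$ has the same law as $V-V(0)$.

We use the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT07} in the following form. If two continuous Gaussian processes on a compact metric space satisfy $\E X_s=\E Y_s$ and $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\min X\ge\E\min Y$.

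\begin{proposition}\label{pr:min}
For every $\mu_0>0$, the function $\cH$ almost surely has a unique global minimum, and
\begin{equation}\label{eq:SF}
\E\big[\cH(0)-\inf\cH\big]\le\frac{\kappa N}2\Tr A^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
By concavity $D(r)\le\kappa r$, so $\E(V(\bu)-V(\bv))^2\le\kappa\|\bu-\bv\|^2$. Let $\xi\sim\mathcal N(0,\kappa I_{nN})$. On each ball, compare $\cH(\bu)-\cH(0)$ with $\ip\xi\bu+\frac12\ip\bu{\bA\bu}$, which is at least $-\frac12\ip\xi{\bA^{-1}\xi}$. Letting the radius grow gives \eqref{eq:SF}. Applied to $A/2$, this bound shows that $\cH(\bu)-\frac14\ip\bu{\bA\bu}$ is almost surely bounded below. Hence $\cH$ grows quadratically and attains its minimum.

For $f\in\R^{nN}$, let $\cH_f(\bu)=\cH(\bu)-\ip f\bu$. The function $f\mapsto\min\cH_f$ is finite and concave, so it is differentiable at almost every $f$. At such an $f$, every minimizer of $\cH_f$ equals minus the gradient of this function, so the minimizer is unique. On the other hand, with $\bb=\bA^{-1}f$,
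\begin{equation}\label{eq:tilt}
\cH_f(\bu+\bb)=V(\bu+\bb)+\tfrac12\ip\bu{\bA\bu}-\tfrac12\ip\bb{\bA\bb}.
\end{equation}
The probability that $\cH_f$ has a unique minimizer therefore does not depend on $f$. By Fubini's theorem it equals one.
\end{proof}

We close the section with notation and standard facts. The constants $C,c>0$ may depend on $A$, $D$ and $\eps$, but not on $N$ or on the vector $u$ below. An $nN\times nN$ matrix $T$ has $N\times N$ blocks $T_{xy}$, indexed by $\Omega$. For $w\in\mathbb C^\Omega$ we write $[w]=\diag(w)\otimes I_N$. We also set $\hat u^*=(u^*,\dots,u^*)\in\R^\Omega$ and
\[
g(\omega)=\frac1n\Tr(A-\omega)^{-1},\qquad\theta=J^2g'(0).
\]
Since $A$ is translation invariant,
\begin{equation}\label{eq:diag}
\big((A-\omega)^{-1}\big)_{xx}=g(\omega),\qquad J^2(A^{-1})_{xx}=u^*,\qquad J^2(A^{-2})_{xx}=\theta .
\end{equation}
By \eqref{eq:larkin}, the condition $\mu_0>\mu_c$ is equivalent to $\theta<1$.

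Let $G=\bigoplus_xG_x$, where $G_x=J(\Xi_x+\Xi_x^{\mathsf T})/\sqrt{2N}$ and the $N\times N$ matrices $\Xi_x$ have independent standard Gaussian entries. The $G_x$ are independent GOE matrices, with $\E (G_x)_{ij}(G_x)_{kl}=\frac{J^2}N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. For a deterministic complex symmetric $T$, it follows that
\begin{equation}\label{eq:wick}
\E(\re\Tr TG)^2=\frac{2J^2}N\sum_x\|\re T_{xx}\|_{\HS}^2,\qquad
\E[GTG]=\frac{J^2}N\bigoplus_x\big((\Tr T_{xx})I_N+T_{xx}\big).
\end{equation}
If a real function $F$ is $1$-Lipschitz for the operator norm, then $F(G)$ is $J\sqrt{2/N}$-Lipschitz in the entries of the $\Xi_x$. Gaussian concentration \cite[Theorem 5.6]{BLM13} gives
\begin{equation}\label{eq:conc}
\PP\big(|F(G)-\E F(G)|>s\big)\le2e^{-Ns^2/(4J^2)}.
\end{equation}
Finally, $\varrho_0$ has compact support, and its Stieltjes transform $m(z)=\int(s-z)^{-1}\varrho_0(\dd s)$ satisfies Pastur's equation \cite{Pa72,Bi97}:
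\begin{equation}\label{eq:pastur}
m(z)=g\big(z+J^2m(z)\big),\qquad\im z>0 .
\end{equation}

\section{Deformed GOE matrices}\label{se:goe}

In this section and the next we assume that $\theta<1$. We first bound the determinant of $\bA+[u]+G$, and then describe its spectrum.

\begin{proposition}\label{pr:det}
For all $N$ and all $u\in\R^\Omega$,
\[
\E\big[\det(\bA+[u]+G)^2\big]\le(\det\bA)^2\exp\Big(C\sqrt N+\frac N{J^2}\Big(\|u\|^2-\frac12\|u-\hat u^*\|^2\Big)\Big).
\]
\end{proposition}

\begin{proof}
Put $\eta=N^{-1/4}$ and $v=(u-\hat u^*)/2$. Let $b_x$, $x\in\Omega$, be the absolute values of independent $\mathcal N(0,J^2/(2N))$ variables, independent of $G$. For $0\le t\le1$, define
\[
M_t=\bA+[v+t(u-v)]+\sqrt t\,G+\ii\big(\eta+\sqrt{1-t}\,[b]\big),\qquad\varphi(t)=\E|\det M_t|^2 .
\]
Since $|\lambda+\ii\eta|\ge|\lambda|$ for real $\lambda$, the expectation in the statement is at most $\varphi(1)$.

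\smallskip\noindent\emph{Step 1: the derivative.}
Write $\Phi=|\det M_t|^2$, $T=M_t^{-1}$ and $\tau_x=\Tr T_{xx}$. The matrix $M_t$ is complex symmetric and $\im M_t\succeq\eta$. So $T$ is symmetric, $\|T\|\le1/\eta$, and $\im T=-T^*(\im M_t)T\preceq0$. In particular,
\[
\im\tau_x\le0,\qquad|\Tr T_{xx}^2|\le\|T_{xx}\|_{\HS}^2\le N\eta^{-2}.
\]
The derivatives of $\Phi$ in the direction of a matrix $E$ are
\[
\partial_E\Phi=2\Phi\re\Tr TE,\qquad\partial_E^2\Phi=\Phi\big(4(\re\Tr TE)^2-2\re\Tr TETE\big).
\]
As $\Phi$ is a polynomial in $G$ and $b$, we may differentiate under the expectation and integrate by parts. For $0<t<1$, the three moving terms of $M_t$ give $\varphi'(t)=I_1+I_2+I_3$. The first is
\[
I_1=\E\Big[\Phi\sum_x2(u_x-v_x)\re\tau_x\Big].
\]
Let $G'$ be an independent copy of $G$. Gaussian integration by parts and \eqref{eq:wick} give
\begin{align*}
I_2=\frac{\E[\partial_G\Phi]}{2\sqrt t}=\frac12\E[\partial_{G'}^2\Phi]
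&=\frac{J^2}N\E\Big[\Phi\sum_x\Big(4\|\re T_{xx}\|_{\HS}^2-\re(\tau_x^2)-\re\Tr T_{xx}^2\Big)\Big]\\
&\le\E\Big[\Phi\sum_x\Big(\frac{J^2}N(\im\tau_x)^2-\frac{J^2}N(\re\tau_x)^2+\frac{5J^2}{\eta^2}\Big)\Big].
\end{align*}
For the third term, let $\partial_x$ be the derivative in the direction $\ii[e_x]$, where $e_x\in\R^\Omega$ is the indicator of $x$. Then
\[
\partial_x\Phi=-2\Phi\im\tau_x\ge0,\qquad\partial_x^2\Phi=\Phi\big(4(\im\tau_x)^2+2\re\Tr T_{xx}^2\big).
\]
If $p$ is the density of $b_x$ on $[0,\infty)$ and $f$ is a polynomial, integration by parts on the half-line gives
\[
\E[b_xf(b_x)]=\frac{J^2}{2N}\big(\E f'(b_x)+p(0)f(0)\big).
\]
We apply this to $\partial_x\Phi$ as a function of $b_x$. The boundary term is nonnegative, so
\[
I_3=-\sum_x\frac{\E[b_x\,\partial_x\Phi]}{2\sqrt{1-t}}\le-\frac{J^2}{4N}\sum_x\E[\partial_x^2\Phi]
\le\E\Big[\Phi\sum_x\Big(-\frac{J^2}N(\im\tau_x)^2+\frac{J^2}{2\eta^2}\Big)\Big].
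\]
The terms $(\im\tau_x)^2$ cancel in the sum. Completing the square in $\re\tau_x$, we get
\begin{align*}
\varphi'(t)&\le\E\Big[\Phi\sum_x\Big(2(u_x-v_x)\re\tau_x-\frac{J^2}N(\re\tau_x)^2+\frac{6J^2}{\eta^2}\Big)\Big]\\
&\le\Big(\frac N{J^2}\|u-v\|^2+C\sqrt N\Big)\varphi(t).
\end{align*}
Therefore
\begin{equation}\label{eq:step1}
\varphi(1)\le\varphi(0)\exp\Big(\frac N{J^2}\|u-v\|^2+C\sqrt N\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: the initial value.}
We have $\det M_0=\det\bA\cdot\det(I_n+S)^N$, where $S=A^{-1}\diag(w)$ and $w_x=v_x+\ii(\eta+b_x)$. Apply $\lambda\le e^{\lambda-1}$ to the eigenvalues of $(I_n+S)^*(I_n+S)$. By \eqref{eq:diag},
\[
|\det(I_n+S)|^2\le\exp\big(2\re\Tr S+\|S\|_{\HS}^2\big)
=\exp\Big(\frac1{J^2}\sum_x\big(2u^*v_x+\theta v_x^2+\theta(\eta+b_x)^2\big)\Big).
\]
The density of $b_x$ is at most twice that of $\mathcal N(0,J^2/(2N))$. Since $\theta<1$, a Gaussian integral gives
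\[
\E\,e^{N\theta(\eta+b_x)^2/J^2}\le\frac2{\sqrt{1-\theta}}\exp\Big(\frac{N\theta\eta^2}{J^2(1-\theta)}\Big)\le e^{C\sqrt N}.
\]
Hence
\[
\varphi(0)\le(\det\bA)^2\exp\Big(\frac N{J^2}\big(2\ip{\hat u^*}v+\|v\|^2\big)+C\sqrt N\Big).
\]
Insert this in \eqref{eq:step1}. For our choice of $v$,
\[
\|u-v\|^2+2\ip{\hat u^*}v+\|v\|^2=\|u\|^2-\tfrac12\|u-\hat u^*\|^2,
\]
which completes the proof.
\end{proof}

We measure how far a real symmetric matrix is from having the predicted spectrum by
\[
\Gamma(M)=\dbl(\hat\mu_M,\varrho)+|\lambda_{\min}(M)-\ell| .
\]
By Weyl's inequality, $\lambda_{\min}$ is $1$-Lipschitz and $\Gamma$ is $2$-Lipschitz for the operator norm.

\begin{proposition}\label{pr:spec}
The lower edge of $\varrho$ is $\ell$, and $\ell>0$. For every $\eps>0$ and all large $N$,
\[
\PP\big(\Gamma(\bA+[u]+G)>\eps\big)\le e^{-cN}\qquad\text{whenever }\|u-\hat u^*\|\le\eps/4 .
\]
\end{proposition}

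For the single particle this follows from the semicircle law, the convergence of the extreme GOE eigenvalues and \eqref{eq:conc}. The proof below covers every $n$.

\begin{proof}
\emph{Step 1: the empirical measure.}
Fix $z$ with $\im z>J$, and let $T=(\bA+G-z)^{-1}$. By translation invariance, $m_N=\frac1N\E\Tr T_{xx}$ does not depend on $x$. By \eqref{eq:conc}, $\E|\frac1N\Tr T_{xx}-m_N|=O(N^{-1/2})$. Integration by parts and \eqref{eq:wick} then give, in operator norm,
\[
\E[GT]=-\E[G'TG'T]=-J^2m_N\,\E T+O(N^{-1/2}).
\]
Since $(\bA+G-z)T=I$, we obtain
\[
(\bA-z-J^2m_N)\,\E T=I+O(N^{-1/2}).
\]
As $\im m_N\ge0$, we may invert the first factor and take the normalized trace. This yields $m_N=g(z+J^2m_N)+O(N^{-1/2})$.

On $\{\im w\ge0\}$, the map $w\mapsto g(z+J^2w)$ has Lipschitz constant at most $J^2/(\im z)^2<1$. Comparison with \eqref{eq:pastur} shows that $m_N\to m(z)$. Thus $\frac1{nN}\Tr T\to m(z)$ in probability for every such $z$, and so $\dbl(\hat\mu_{\bA+G},\varrho_0)\to0$ in probability.

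\smallskip\noindent\emph{Step 2: an upper bound for the edge.}
The function $h(\omega)=\omega-J^2g(\omega)$ is strictly concave on $(-\infty,\mu_0)$. By \eqref{eq:larkin}, its maximum is at $\omega_c=\mu_0-\mu_c>0$. By \eqref{eq:ell},
\[
\ell=h(\omega_c)+u^*=h(\omega_c)-h(0)>0 .
\]
Let $\ell_0$ be the lower edge of $\varrho_0$. On $(-\infty,\ell_0)$, the function $\omega(z)=z+J^2m(z)$ is real and continuous, and it tends to $-\infty$ as $z\to-\infty$. Since $m$ is finite there, \eqref{eq:pastur} extends to this interval, and $\omega(z)$ cannot reach the pole $\mu_0$ of $g$. So $z=h(\omega(z))\le h(\omega_c)$ for all $z<\ell_0$. That is, $\ell_0\le h(\omega_c)$.

\smallskip\noindent\emph{Step 3: a lower bound for the smallest eigenvalue.}
Let $\gamma_x$, $x\in\Omega$, be independent standard Gaussian vectors in $\R^N$. For unit vectors $\bv\in\R^{nN}$, set
\[
X_\bv=\ip\bv{G\bv},\qquad Y_\bv=2\ip{\bb_\bv}\bv,\qquad\bb_\bv(x)=\frac J{\sqrt N}\|\bv(x)\|\,\gamma_x .
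\]
Write $\alpha_x=\|\bv(x)\|$, $\beta_x=\|\bw(x)\|$ and $s_x=\ip{\bv(x)}{\bw(x)}$. Then
\begin{align*}
\E(Y_\bv-Y_\bw)^2-\E(X_\bv-X_\bw)^2
&=\frac{2J^2}N\sum_x\Big(2(\alpha_x^4+\beta_x^4-2\alpha_x\beta_xs_x)-(\alpha_x^4+\beta_x^4-2s_x^2)\Big)\\
&=\frac{2J^2}N\sum_x\Big((\alpha_x^2-\beta_x^2)^2+2(\alpha_x\beta_x-s_x)^2\Big)\ge0 .
\end{align*}
By Sudakov--Fernique, $\E\lambda_{\min}(\bA+G)\ge\E\min_\bv(\ip\bv{\bA\bv}+Y_\bv)$. Since $\bA-\omega_c$ is positive definite, completing the square gives
\[
\ip\bv{\bA\bv}+Y_\bv\ge\omega_c-\ip{\bb_\bv}{(\bA-\omega_c)^{-1}\bb_\bv}\ge\omega_c-J^2\|Q\|,
\]
where $Q$ is the $n\times n$ matrix with entries $((A-\omega_c)^{-1})_{xy}\ip{\gamma_x}{\gamma_y}/N$. By \eqref{eq:diag} and the law of large numbers, $Q\to g(\omega_c)I_n$ in $L^2$. Therefore $\liminf\E\lambda_{\min}(\bA+G)\ge h(\omega_c)$.

\smallskip\noindent\emph{Step 4: conclusion.}
By Step 3, \eqref{eq:conc} and Step 1, for every $\delta>0$ we have
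\[
h(\omega_c)-\delta\le\lambda_{\min}(\bA+G)\le\ell_0+\delta
\]
with probability tending to one. Together with Step 2, this shows that $\ell_0=h(\omega_c)$ and that $\lambda_{\min}(\bA+G)\to\ell_0$ in probability. So $\varrho$ has lower edge $\ell$, and $\Gamma(\bA+[\hat u^*]+G)\to0$ in probability.

By \eqref{eq:conc}, the mean of this variable tends to zero, and the variable exceeds $\eps/2$ with probability at most $e^{-cN}$ for large $N$. Replacing $\hat u^*$ by $u$ changes $\Gamma$ by at most $\eps/2$.
\end{proof}

\section{Topology trivialization}\label{se:triv}

The pair $(\nabla V(\bu),\nabla^2V(\bu))$ is stationary in $\bu$. Let $(\xi,W)$ be its value at $\bu=0$.

\begin{lemma}\label{le:cov}
The vector $\xi$ has law $\mathcal N(0,\kappa I_{nN})$ and is independent of $W$. The matrix $W$ has the law of $G+[\zeta]$, where $\zeta\sim\mathcal N(0,\frac{J^2}NI_n)$ is independent of $G$. Moreover,
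\begin{equation}\label{eq:signed}
\E\det(\bA+W)=\det\bA .
\end{equation}
\end{lemma}

\begin{proof}
Different sites are independent. At one site, the covariances of the derivatives of $X_N$ are the mixed derivatives in $y,y'$ of $-\frac N2D(\|y-y'\|^2/N)$ at $y=y'$. Hence
\[
\E\,\xi_i\xi_j=\kappa\delta_{ij},\qquad\E\,\xi_iW_{jk}=0,\qquad
\E\,W_{ij}W_{kl}=\frac{J^2}N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}),
\]
which proves the first two claims.

Now let the indices range over all $nN$ coordinates, and regard $\det$ as a polynomial in $(nN)^2$ entries. Gaussian integration by parts gives
\[
\frac{\dd}{\dd t}\E\det(\bA+\sqrt t\,W)=\frac12\sum_{i,j,k,l}\E[W_{ij}W_{kl}]\;\E\big[(\partial_{ij}\partial_{kl}\det)(\bA+\sqrt t\,W)\big].
\]
Exchanging $j$ and $l$ preserves the first factor and changes the sign of the second. So the sum vanishes, and \eqref{eq:signed} follows.
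\end{proof}

The next lemma is the Kac--Rice formula for this model. Stationarity allows a direct proof.

\begin{lemma}\label{le:KR}
For every Borel function $\phi\ge0$,
\[
\E\sum_{\bu:\,\nabla\cH(\bu)=0}\phi\big(\nabla V(\bu),\nabla^2V(\bu)\big)=\frac{\E\big[|\det(\bA+W)|\,\phi(\xi,W)\big]}{\det\bA}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma(f)$ be the same sum, taken over the solutions of $\nabla\cH(\bu)=f$. Its superlevel sets are projections of Borel sets, so it is jointly measurable in $f$ and the field after completion. By \eqref{eq:tilt}, $\E\,\Sigma(f)$ does not depend on $f$.

Fix a probability density $p$ on $\R^{nN}$. The area formula \cite[Section 3.3]{EG15} for the $C^1$ map $\nabla\cH$ states that
\[
\int p(f)\Sigma(f)\,\dd f=\int p\big(\bA\bu+\nabla V(\bu)\big)\,\big|\det(\bA+\nabla^2V(\bu))\big|\,\phi\big(\nabla V(\bu),\nabla^2V(\bu)\big)\,\dd\bu .
\]
Take expectations. On the right, stationarity lets us replace $(\nabla V(\bu),\nabla^2V(\bu))$ by $(\xi,W)$. It remains to note that $\int p(\bA\bu+\xi)\,\dd\bu=1/\det\bA$.
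\end{proof}

\begin{theorem}\label{th:triv}
Suppose that $\mu_0>\mu_c$. For every $\eps>0$ and all large $N$,
\begin{equation}\label{eq:bad}
\E\,\#\big\{\bu:\nabla\cH(\bu)=0,\ \Gamma(\nabla^2\cH(\bu))>\eps\big\}\le e^{-cN}.
\end{equation}
Moreover, $\E\,\Crt_N\le1+e^{-cN}$ for all large $N$.
\end{theorem}

\begin{proof}
By Lemmas \ref{le:cov} and \ref{le:KR}, the left side of \eqref{eq:bad} equals
\[
\Big(\frac N{2\pi J^2}\Big)^{n/2}\int_{\R^\Omega}e^{-N\|u\|^2/(2J^2)}\,
\frac{\E\big[|\det(\bA+[u]+G)|\,\mathbf 1\{\Gamma(\bA+[u]+G)>\eps\}\big]}{\det\bA}\,\dd u .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{pr:det}, this is at most
\[
e^{C\sqrt N}\int_{\R^\Omega}e^{-N\|u-\hat u^*\|^2/(4J^2)}\;\PP\big(\Gamma(\bA+[u]+G)>\eps\big)^{1/2}\,\dd u .
\]
On the ball $\|u-\hat u^*\|\le\eps/4$, the probability is exponentially small by Proposition \ref{pr:spec}. Outside the ball, the Gaussian factor has an exponentially small integral. This proves \eqref{eq:bad}.

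Next, Lemma \ref{le:KR} and \eqref{eq:signed} give
\[
\E\,\Crt_N-1=\frac{\E\big[|\det(\bA+W)|-\det(\bA+W)\big]}{\det\bA}
=2\,\E\,\#\big\{\bu:\nabla\cH(\bu)=0,\ \det\nabla^2\cH(\bu)<0\big\}.
\]
A symmetric matrix with negative determinant has a negative eigenvalue, and hence has $\Gamma>\ell$. Since $\ell>0$, we may apply \eqref{eq:bad} with $\eps=\ell$.
\end{proof}

\section{Proofs of the main results}\label{se:proofs}

\begin{proof}[Proof of Theorem \ref{th:EM}]
Existence and uniqueness are Proposition \ref{pr:min}. In particular, $\Crt_N\ge1$ almost surely. Part (i) follows from Theorem \ref{th:triv} and Markov's inequality for $\Crt_N-1$. Since $\bu^*$ is a critical point, part (ii) follows from \eqref{eq:bad} and Proposition \ref{pr:spec}.

We turn to (iii). Every critical point satisfies $\bu=-\bA^{-1}\nabla V(\bu)$, and $\xi$ is independent of $W$. So for every Borel set $U$, Lemma \ref{le:KR} gives
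\[
\PP(\bu^*\in U)\le\E\,\#\{\bu\in U:\nabla\cH(\bu)=0\}=\E\,\Crt_N\cdot\PP(-\bA^{-1}\xi\in U).
\]
By (i), laws of large numbers for the Gaussian vector $-\bA^{-1}\xi$ therefore hold for $\bu^*$ as well. Thus, in probability,
\begin{equation}\label{eq:lln}
\frac{\|\bu^*\|^2}N\to\kappa\Tr A^{-2},\qquad\frac{\ip{\bu^*}{\bA\bu^*}}{2N}\to e_*:=\frac\kappa2\Tr A^{-1}.
\end{equation}

To find the energy, replace $A$ by $sA$ with $s\ge1$. This replaces $\theta$ by $\theta/s^2<1$, so the results above still apply. Let $\bu_s$ be the minimizer of $\cH^s(\bu)=V(\bu)+\frac s2\ip\bu{\bA\bu}$, and put
\[
\cE(s)=\frac{V(0)-\min\cH^s}N\ge0 .
\]
For $1\le s'<s$, use $\bu_s$ as a test point for $\cH^{s'}$, and apply \eqref{eq:lln} to $sA$. This gives
\[
\cE(s')-\cE(s)\ge(s-s')\frac{\ip{\bu_s}{\bA\bu_s}}{2N}\longrightarrow e_*\,\frac{s-s'}{s^2}\qquad\text{in probability}.
\]
Sum over a fixed sequence $1=s_0<s_1<\dots<s_k$, and use $\cE(s_k)\ge0$. The Riemann sum $\sum_j(s_j-s_{j-1})/s_j^2$ can be made arbitrarily close to $\int_1^\infty s^{-2}\dd s=1$. Hence $(e_*-\cE(1))_+\to0$ in probability, and also in mean because it is bounded by $e_*$. Finally, $\E\,\cE(1)\le e_*$ by \eqref{eq:SF}, so
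\[
\E|\cE(1)-e_*|\le2\,\E(e_*-\cE(1))_+\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:particle}]
Take $L=1$ and $\mu_0=\mu$ in Theorem \ref{th:EM}. Then $A=\mu$ and
\[
\mu_c=J,\qquad u^*=\frac{J^2}\mu,\qquad\varrho=\sigma_{\mu+J^2/\mu,\,2J},\qquad\ell=\mu+\frac{J^2}\mu-2J .
\]
It remains to check that $H_N(0)/N\to0$ in probability. This variable has variance $B(0)/N$ for SRC fields, and it vanishes for LRC fields by Assumption II.
\end{proof}

\end{document}
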